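\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BMO}{{\rm BMO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Sharp dependence on accretivity in the $Tb$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the order of growth of the constant in the $Tb$ theorem of David, Journ\'e, and Semmes. If the testing functions are bounded by $1$ and para-accretive with constants $\delta_1$ and $\delta_2,$ the best constant is comparable to $(\delta_1\delta_2)^{-3/2}.$ For antisymmetric operators and one testing function it is comparable to $\delta^{-5/2}.$ The upper estimates come from a theorem for perfect operators on $\alpha$-trees, which is proved by Bellman induction in an annulus. The lower estimates hold already for accretive functions and Lipschitz kernels.
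\end{abstract}
\maketitle

\section{Preliminaries and main results}

All cubes in $\rn$ have sides parallel to the axes, and $\ell(Q)$ is the side length of $Q.$ Functions are complex-valued. We write $\av fQ$ for the average of $f$ over $Q$ and $(f,g)=\int fg$ for the bilinear pairing. The transpose of an operator $T$ with respect to this pairing is $T^t,$ and $\|T\|$ is its norm on $L^2.$ We set
$$
\|f\|_{\BMO}=\sup_Q\av{|f-\av fQ|^2}Q^{1/2}.
$$

Fix $\beta\in(0,1].$ A {\it Calder\'on--Zygmund operator} is a bounded operator $T$ on $L^2(\rn)$ such that $Tf(s)=\int K(s,t)f(t)\,dt$ for compactly supported $f$ and almost every $s$ outside the support of $f,$ where
$$
|K(s,t)|\le\frac{\kappa}{|s-t|^n},\qquad
|K(s,t)-K(s',t)|+|K(t,s)-K(t,s')|\le\frac{\kappa\,|s-s'|^\beta}{|s-t|^{n+\beta}},
$$
the second inequality being required when $|s-s'|\le|s-t|/2.$ The least such $\kappa$ is denoted by $\kappa(T).$ Such an operator acts from $L^\infty$ to $\BMO$ in the usual way.

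\begin{definition}
Let $\delta\in(0,1]$ and $\|b\|_\infty\le1.$ The function $b$ is {\it $\delta$-accretive} if $\operatorname{Re}b\ge\delta$ almost everywhere. It is {\it $\delta$-para-accretive} if every cube $Q$ contains a cube $R$ with $\big|\int_Rb\,\big|\ge\delta|Q|.$
\end{definition}

Every $\delta$-accretive function is $\delta$-para-accretive. Given $T$ and two bounded functions $b_1,b_2,$ we put
$$
W=\sup_Q\frac{|(T(b_1\one_Q),b_2\one_Q)|}{|Q|},\qquad
M(T;b_1,b_2)=\kappa(T)+W+\|Tb_1\|_\BMO+\|T^tb_2\|_\BMO.
$$
Thus weak boundedness is tested on indicators, as in~\cite{ntv}. The $Tb$ theorem~\cite{mm,djs} says that these data control the operator. We state it as an a priori estimate.

\begin{theorem}[David, Journ\'e, Semmes]
For $\delta_1,\delta_2\in(0,1]$ there is a number $C(\delta_1,\delta_2),$ also depending on $n$ and $\beta,$ such that
\begin{equation}\label{tb}
\|T\|\le C(\delta_1,\delta_2)\,M(T;b_1,b_2)
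\end{equation}
for every Calder\'on--Zygmund operator $T$ and all $\delta_i$-para-accretive functions $b_i.$
\end{theorem}

From now on $C(\delta_1,\delta_2)$ denotes the least constant in~\eqref{tb}. If $T^t=-T$ and $b_1=b_2=b,$ then $W=0.$ We let $C_a(\delta)$ be the least constant such that
\begin{equation}\label{tba}
\|T\|\le C_a(\delta)\,\big(\kappa(T)+\|Tb\|_\BMO\big)
\end{equation}
for all antisymmetric $T$ and all $\delta$-para-accretive $b.$

How fast do these constants grow as accretivity degenerates? For the operator that motivated the $Tb$ theorem, the Cauchy integral on a Lipschitz graph, the corresponding question was answered in the 1980s.

\begin{theorem}[\cite{murai,david}]
For real Lipschitz $A,$ the operator with kernel $\big(s-t+i(A(s)-A(t))\big)^{-1}$ has norm at most $C(1+\|A'\|_\infty)^{1/2}$ on $L^2(\mathbb R),$ and the exponent $1/2$ cannot be lowered.
\end{theorem}

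For the $Tb$ theorem itself, sharp powers were found by Salomone~\cite{sal} in dyadic versions with a single testing function. To our knowledge, the order of $C(\delta_1,\delta_2)$ and of $C_a(\delta)$ has remained unknown. We determine both. Here $\asymp$ means comparability with constants that depend only on $n$ and $\beta.$

\begin{theorem}\label{t1}
For all $\delta_1,\delta_2\in(0,1],$
$$
C(\delta_1,\delta_2)\asymp(\delta_1\delta_2)^{-3/2}.
$$
The lower estimate holds already for $\delta_i$-accretive functions, and with $b_1=b_2$ if $\delta_1=\delta_2.$
\end{theorem}

\begin{theorem}\label{t2}
For all $\delta\in(0,1],$
$$
C_a(\delta)\asymp\delta^{-5/2}.
$$
The lower estimate holds already for $\delta$-accretive functions.
\end{theorem}

Thus, with one testing function, the optimal exponent is $3$ in general and $5/2$ for antisymmetric operators. The answer is the same for every class of functions between the accretive and the para-accretive ones, for instance for the class defined by $|\av bQ|\ge\delta$ for all $Q.$

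The upper estimates are consequences of a result on trees. We use the $\alpha$-trees of Slavin and Vasyunin~\cite{sv}, with the small extra requirement that every element actually splits.

\begin{definition}
Let $0<\mu(X)<\infty$ and $\alpha\in(0,1/2].$ An {\it $\alpha$-tree} on $(X,\mu)$ is a family $\T=\bigcup_{k\ge0}\T_k,$ where $\T_0=\{X\}$ and the partition $\T_{k+1}$ is obtained by dividing each $I\in\T_k$ into at least two measurable {\it children}, each of measure at least $\alpha\mu(I).$ We require that $E_kf\to f$ almost everywhere for each integrable $f,$ where $E_k$ is the conditional expectation with respect to $\T_k.$

A bounded operator $S$ on $L^2(X,\mu)$ is {\it perfect} if $(Sf,g)=0$ whenever there is an $I\in\T$ such that one of $f,g$ is supported in $I$ and has mean zero, while the other vanishes on $I.$
\end{definition}

\begin{theorem}\label{tt}
Let $S$ be a perfect operator on an $\alpha$-tree $\T,$ and let $A_1,A_2\ge1$ and $H>0.$ Suppose that for each $Q\in\T$ there are functions $b^1_Q,b^2_Q$ supported in $Q,$ and that
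\begin{enumerate}
\item[(i)] $\av{b^i_Q}Q=1$ and $\|b^i_Q\|_\infty\le A_i$ for $i=1,2;$
\item[(ii)] $\av{|S(b^1_Q\one_I)|^2}I\le H^2$ and $\av{|S^t(b^2_Q\one_I)|^2}I\le H^2$ for all $I\in\T$ with $I\subset Q;$
\item[(iii)] $|(S\one_J,\one_{J'})|\le H\mu(I)$ whenever $J,J'$ are distinct children of some $I\in\T.$
\end{enumerate}
Then
$$
\|S\|\le C(\alpha)\sqrt{A_1A_2}\;H.
$$
If also $S^t=-S,$ then $\|S\|\le C(\alpha)\sqrt{\min\{A_1,A_2\}}\;H.$
\end{theorem}

We will apply this with $A_i=1/\delta_i$ and with $H$ a constant multiple of $M(T;b_1,b_2)/(\delta_1\delta_2).$

Let us say how the proof is related to earlier work. Since the paper of Coifman, Jones, and Semmes~\cite{cjs}, most proofs of $Tb$ theorems expand functions in martingale differences adapted to $b_1$ and $b_2.$ The accretivity constants then enter at many places, and their effect is usually not tracked; see, for instance, \cite{lv}. We make no such expansion. We verify the hypotheses of the $T1$ theorem directly, as Auscher, Hofmann, Muscalu, Tao, and Thiele did in~\cite{ahmtt}, where perfect operators are studied. Systems of testing functions, and the rule of changing the function when its average becomes small, are due to Christ~\cite{christ}. Unlike the hypotheses of his local theorem, condition~(ii) involves all subsets $I\subset Q$ in the tree, and we use this in an essential way.

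The averages of the testing functions move in an annulus. We control them by Bellman induction on an $\alpha$-tree, a technique developed for non-convex domains in~\cite{sv}. The new point is that the two systems produce two approximations of $\av{S\one_I}I$ whose deviations from the martingale property satisfy a closed pair of inequalities. The difference of the two approximations is bounded, which allows us to solve these inequalities without loss. The passage from Calder\'on--Zygmund operators to perfect ones is due to Auscher and Yang~\cite{ay}. Our examples are built from martingales and moved to $\rn$ by lacunary substitution, in the manner of Bourgain~\cite{bourgain}.

In Section~\ref{tools} we set up the induction and present the Bellman function. Theorem~\ref{tt} is proved in Section~\ref{trees}. In Section~\ref{cz} we deduce the upper estimates of Theorems~\ref{t1} and~\ref{t2}, and in Section~\ref{opt} we prove the lower ones. The constants implied by $\lesssim$ depend only on $\alpha$ in Sections~\ref{tools} and~\ref{trees}, and only on $n$ and $\beta$ afterwards.

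\section{Main technical tools}
\label{tools}

Let $\T$ be an $\alpha$-tree and fix $I\in\T.$ For a vector $h=(h_J)$ indexed by the children $J$ of $I,$ put
$$
\E h=\sum_J\frac{\mu(J)}{\mu(I)}\,h_J,\qquad \|h\|=(\E|h|^2)^{1/2}.
$$
Then $\max_J|h_J|\le\alpha^{-1/2}\|h\|.$ We identify $h$ with the function $\sum_Jh_J\one_J.$ If $a$ is a family of numbers indexed by $\T,$ then $\E a$ is the mean of its values at the children of $I,$ and
$$
\Delta a=(a_J-\E a)_J,\qquad \partial a=a_I-\E a.
$$
These quantities depend on $I,$ and we add a subscript when this is needed. For a family $\lambda=(\lambda_I)_{I\in\T}$ we use the Carleson norm
$$
[\lambda]=\sup_{I\in\T}\Big(\frac1{\mu(I)}\sum_{J\in\T,\,J\subset I}|\lambda_J|^2\mu(J)\Big)^{1/2},
$$
and we abbreviate $[\,\|\Delta a\|\,]$ to $[\Delta a].$

Our first lemma is Bellman induction in the form that we need.

\begin{lemma}\label{ind}
{\rm(a)} Suppose that $0\le V_I\le B,$ $\lambda_I\ge0,$ $\nu_I\ge0,$ and $\lambda_I\le\E V-V_I+\nu_I$ for all $I\in\T.$ Then
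$$
\sum_{J\subset I}\lambda_J\,\mu(J)\le B\mu(I)+\sum_{J\subset I}\nu_J\,\mu(J),\qquad I\in\T.
$$
{\rm(b)} If $|z_I|\le B$ for all $I,$ then $\|\Delta z\|^2\le\E|z|^2-|z_I|^2+2B|\partial z|.$
\end{lemma}

\begin{proof}
For (a), multiply the inequality at $J$ by $\mu(J)$ and sum over the first $N$ generations of the subtree with root $I.$ The terms with $V$ telescope to at most $B\mu(I).$ Now let $N\to\infty.$ For (b), use $\E|z|^2=\|\Delta z\|^2+|z_I-\partial z|^2.$
\end{proof}

Next, let $(b_Q)_{Q\in\T}$ be functions with $\av{b_Q}Q=1$ and $\|b_Q\|_\infty\le A.$ We define {\it stopping} elements of $\T$ recursively, writing $\pi(I)$ for the smallest stopping element that contains $I.$ The root $X$ is stopping, and a child $J$ of $I$ is stopping if $|\av{b_{\pi(I)}}J|<1/2.$ Then all the points
$$
x_I=\av{b_{\pi(I)}}I
$$
lie in the annulus $\Omega_A=\{x\in\mathbb C:\ 1/2\le|x|\le A\}.$ They move as a martingale, except that a point falling into the hole is replaced by $1.$ Put
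$$
\xi_I=\begin{cases}
1,&\text{if $I$ has a stopping child},\\
\min\{1,\|\Delta x\|/|x_I|\},&\text{otherwise}.
\end{cases}
$$

\begin{lemma}\label{bell}
We have $[\xi]^2\le32A/\alpha.$ In particular, for each $I\in\T$ the measures of the stopping elements $Q\subsetneq I$ add up to at most $32A\mu(I)/\alpha.$
\end{lemma}

\begin{proof}
Consider the function
$$
\Psi(x)=|x|-\log(1+|x|).
$$
It belongs to $C^2(\mathbb C),$ increases with $|x|,$ and satisfies $0\le\Psi\le A$ on $\Omega_A.$ The eigenvalues of its Hessian are $(1+|x|)^{-2}$ and $(1+|x|)^{-1}.$ Hence $\Psi$ is convex, and for $|x|\ge1/2$ and $h\in\mathbb C$ Taylor's formula gives
$$
\Psi(x+h)-\Psi(x)-D\Psi(x)h\ge\frac{|h|^2}{2(1+|x|+|h|)^2}\ge\frac1{32}\min\Big\{1,\frac{|h|^2}{|x|^2}\Big\}.
$$
We claim that
\begin{equation}\label{main}
\E\Psi(x)-\Psi(x_I)\ge\frac\alpha{32}\,\xi_I^2.
\end{equation}
If $I$ has no stopping child, then $\E x=x_I.$ We average the preceding inequality with $h=x_J-x_I$ and keep, on the right, only a child with the largest $|h|.$ This gives~\eqref{main}.

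If $I$ has a stopping child, we first apply Jensen's inequality to the points $\av{b_{\pi(I)}}J,$ whose mean is $x_I.$ Replacing such a point by $x_J=1$ at a stopping child increases $\Psi$ by at least $\Psi(1)-\Psi(1/2)>1/32,$ and the weight of that child is at least $\alpha.$ So~\eqref{main} holds again.

Lemma~\ref{ind}(a) with $V_I=\Psi(x_I)$ now gives the bound for $[\xi].$ The second assertion follows because $\xi=1$ at the parent of a stopping element.
\end{proof}

Finally, let $S$ be a perfect operator that satisfies condition~(iii) of Theorem~\ref{tt} with $H=1.$ Set
$$
S_I(f,g)=\frac{(S(f\one_I),g\one_I)}{\mu(I)},\qquad \tau_I=S_I(1,1),\qquad a_I=\av{S1}I,\qquad a'_I=\av{S^t1}I.
$$
For distinct children $J,J'$ of $I,$ perfectness gives $(S(f\one_J),g\one_{J'})=\av fJ\av g{J'}(S\one_J,\one_{J'}).$ Therefore
\begin{equation}\label{split}
S_I(f,g)=\E\,S_J(f,g)+k_I(f,g),\qquad |k_I(f,g)|\lesssim\max_J|\av fJ|\,\max_J|\av gJ|,
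\end{equation}
where $k_I$ is a bilinear form. The next lemma is the $T1$ theorem for perfect operators (cf.~\cite{ahmtt}).

\begin{lemma}\label{T1}
$\|S\|\lesssim1+\sup_I|\tau_I|+[\Delta a]+[\Delta a'].$
\end{lemma}

\begin{proof}
For $I\in\T_k$ let $D_If=\one_I(E_{k+1}f-E_kf).$ Telescoping $(SE_kf,E_kg)$ and using perfectness, we get
$$
(Sf,g)=\av fX\av gX(S1,1)+\sum_I\Big((SD_If,D_Ig)+\av fI(S1,D_Ig)+\av gI(D_If,S^t1)\Big).
$$
By~\eqref{split}, $|(SD_If,D_Ig)|\lesssim(1+\sup|\tau|)\|D_If\|_2\|D_Ig\|_2.$ Also, $|(S1,D_Ig)|\le\|\Delta_Ia\|\,\mu(I)^{1/2}\|D_Ig\|_2,$ and similarly for the last term. It remains to use the Cauchy--Schwarz inequality and the Carleson embedding theorem,
$$
\sum_I|\av fI|^2|\lambda_I|^2\mu(I)\le4[\lambda]^2\|f\|_2^2.\qedhere
$$
\end{proof}

\section{Perfect operators on $\alpha$-trees}
\label{trees}

Here we prove Theorem~\ref{tt}. We may assume that $H=1$ and, passing to $S^t$ if necessary, that $A_2\le A_1.$ Let $\pi,x,\xi$ be the objects constructed in Section~\ref{tools} from the system $(b^1_Q),$ and let $\pi',y,\eta$ be those constructed from $(b^2_Q).$ Put
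$$
c_I=S_I(b^1_{\pi(I)},1),\qquad c'_I=S_I(1,b^2_{\pi'(I)}),\qquad
p_I=\tau_I-\frac{c_I}{x_I},\qquad q_I=\tau_I-\frac{c'_I}{y_I},
$$
and $z=p-q.$ By~(ii), $|c_I|,|c'_I|\le1.$ Consequently,
\begin{equation}\label{close}
|p_I-\tau_I|\le2,\qquad|q_I-\tau_I|\le2,\qquad|z_I|\le4.
\end{equation}
The function $(b^1_{\pi(I)}-x_I)\one_I$ has mean zero, and so does $(b^2_{\pi'(I)}-y_I)\one_I.$ By perfectness,
\begin{equation}\label{cov}
x_Ip_I=-\av{(b^1_{\pi(I)}-x_I)\,S^t1}I,\qquad y_Iq_I=-\av{(b^2_{\pi'(I)}-y_I)\,S1}I.
\end{equation}

Let $d_I=\|\Delta_Iu\|,$ where $u_J=\av{Sb^1_{\pi(I)}}J$ for the children $J$ of $I.$ Define $d'_I$ in the same way from $S^tb^2_{\pi'(I)},$ and put
$$
e=\xi+d,\qquad e'=\eta+d'.
$$

\begin{lemma}\label{le}
$[e]\lesssim\sqrt{A_1}$ and $[e']\lesssim\sqrt{A_2}.$
\end{lemma}

\begin{proof}
Let $I\subset Q$ be elements of $\T.$ By perfectness, $Sb^1_Q-S(b^1_Q\one_I)$ is constant on $I.$ Orthogonality of martingale differences and~(ii) then give
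$$
\sum_{J\subset I,\ \pi(J)=Q}d_J^2\,\mu(J)\le\int_I|Sb_Q^1-\av{Sb_Q^1}I|^2\,d\mu\le\mu(I).
$$
Given $I_0\in\T,$ we use this once with $I=I_0,$ $Q=\pi(I_0),$ and once with $I=Q$ for each stopping $Q\subsetneq I_0.$ Lemma~\ref{bell} yields $[d]^2\lesssim A_1$ and $[\xi]^2\lesssim A_1.$ The proof for $e'$ is the same.
\end{proof}

The following local estimates are the heart of the argument.

\begin{lemma}\label{loc}
At every $I\in\T,$
\begin{align}
\|\Delta a-\Delta p\|&\lesssim e,&\|\Delta a'-\Delta q\|&\lesssim e',\label{mart}\\
|\partial p|&\lesssim\xi\,(\|\Delta z\|+e'+\xi),&|\partial q|&\lesssim\eta\,(\|\Delta z\|+e+\eta).\label{drift}
\end{align}
\end{lemma}

\begin{proof}
We will show that
\begin{equation}\label{two}
\|\Delta a-\Delta p\|\lesssim e,\qquad|\partial p|\lesssim\xi\,\|\Delta p-\Delta a'\|+\xi^2.
\end{equation}
The same statements for $S^t$ read $\|\Delta a'-\Delta q\|\lesssim e'$ and $|\partial q|\lesssim\eta\|\Delta q-\Delta a\|+\eta^2.$ Together they imply the lemma, because $\Delta p-\Delta a'=\Delta z+(\Delta q-\Delta a')$ and $\Delta q-\Delta a=-\Delta z+(\Delta p-\Delta a).$

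Let $h$ be a vector indexed by the children of $I$ with $\E h=0.$ By perfectness and~\eqref{split},
\begin{equation}\label{ha}
\E(h\,\Delta a)=S_I(1,h)=\E(h\tau)+k_I(1,h).
\end{equation}
Hence $\|\Delta a-\Delta\tau\|\lesssim1.$ Also, $|\partial\tau|=|k_I(1,1)|\lesssim1.$ In view of~\eqref{close}, $\|\Delta a-\Delta p\|\lesssim1$ and $|\partial p|\lesssim1.$ This proves~\eqref{two} when $\xi_I=1.$

Now let $\xi_I<1.$ Then $\xi_I=\|\Delta x\|/|x_I|,$ and the same function $b=b^1_{\pi(I)}$ is used at $I$ and at all of its children. As in~\eqref{ha},
$$
\E(h\,\Delta u)=S_I(b,h)=\E(hc)+k_I(b,h).
$$
We subtract this from $x_I$ times~\eqref{ha}. Since
$$
x_I\tau_J-c_J=x_Ip_J-\frac{c_J}{x_J}\,(x_J-x_I),
$$
the result is
$$
x_I\,\E\big(h(\Delta a-\Delta p)\big)=\E(h\,\Delta u)-\E\Big(h\,\frac cx\,\Delta x\Big)-k_I(b-x_I,h).
$$
Here $|c_J/x_J|\le2,$ so the right-hand side is $\lesssim\|h\|\,(d_I+\|\Delta x\|).$ Taking $h=\overline{\Delta a-\Delta p}$ and recalling that $|x_I|\ge1/2,$ we get the first estimate in~\eqref{two}.

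For the second, note that by~\eqref{cov} the number $-x_Ip_I$ is the bilinear covariance of $b$ and $S^t1$ on $I.$ Decomposing the covariance over the children gives
$$
x_Ip_I=\E(xp)-\E(\Delta x\,\Delta a')=x_I\,\E p+\E\big(\Delta x\,(\Delta p-\Delta a')\big).
$$
Thus $|\partial p|\le\xi\|\Delta p-\Delta a'\|.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tt}]
We first estimate $z.$ By~\eqref{drift}, and since $\xi\le e$ and $\eta\le e',$
$$
8|\partial z|\le\tfrac12\|\Delta z\|^2+C(e+e')^2.
$$
Lemma~\ref{ind}(b) with $B=4$ turns this into
$$
\tfrac12\|\Delta z\|^2\le\E|z|^2-|z_I|^2+C(e+e')^2.
$$
Lemma~\ref{ind}(a) with $V=|z|^2$ and Lemma~\ref{le} give
\begin{equation}\label{z}
[\Delta z]\lesssim\sqrt{A_1}.
\end{equation}

Put $\Lambda=\sqrt{A_1A_2}.$ From~\eqref{drift}, \eqref{z}, and the Cauchy--Schwarz inequality,
\begin{equation}\label{dq}
\sum_{J\subset I}|\partial_Jq|\,\mu(J)\lesssim[\eta]\big([\Delta z]+[e]+[\eta]\big)\mu(I)\lesssim\Lambda\,\mu(I).
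\end{equation}
For $I\in\T_k$ and $N>k,$
$$
q_I\,\mu(I)=\sum_{j=k}^{N-1}\ \sum_{J\in\T_j,\,J\subset I}\partial_Jq\;\mu(J)+\sum_{J\in\T_N,\,J\subset I}q_J\,\mu(J).
$$
By~\eqref{cov}, $|q_J|\le2A_2\av{|S1-a_J|}J.$ Hence the last sum is at most $2A_2\|S1-E_NS1\|_1$ in absolute value, and this tends to $0.$ We conclude that $|q_I|\lesssim\Lambda,$ and so $|\tau_I|\lesssim\Lambda.$

Now we apply both parts of Lemma~\ref{ind} to $q.$ With~\eqref{dq} they give $[\Delta q]^2\lesssim\Lambda^2.$ By~\eqref{mart} and~\eqref{z},
$$
[\Delta a']\lesssim[\Delta q]+[e']\lesssim\Lambda,\qquad[\Delta a]\lesssim[\Delta q]+[\Delta z]+[e]\lesssim\Lambda.
$$
Lemma~\ref{T1} shows that $\|S\|\lesssim\Lambda.$

If $S^t=-S,$ either system can serve as both, so we may assume that $A_1=A_2$ is the smaller of the two constants. In this case $\tau=0$ and $a'=-a.$ Therefore
$$
2[\Delta a]=[\Delta a-\Delta a']\lesssim[e]+[\Delta z]+[e']\lesssim\sqrt{A_1},
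$$
and Lemma~\ref{T1} finishes the proof.
\end{proof}

\section{Calder\'on--Zygmund operators}
\label{cz}

In this section we prove the upper estimates in Theorems~\ref{t1} and~\ref{t2}. Let $T$ be a Calder\'on--Zygmund operator, let $b_i$ be $\delta_i$-para-accretive, and write $\kappa=\kappa(T)$ and $M=M(T;b_1,b_2).$

We will repeatedly use the following estimate. If $P$ is a rectangular box with sides parallel to the axes, $Q$ is a cube, and $|f|\le\one_Q,$ then
\begin{equation}\label{off}
\|T(f\one_{P^c})\|_{L^2(Q\cap P)}+\|T(f\one_P)\|_{L^2(Q\setminus P)}\lesssim\kappa|Q|^{1/2}.
\end{equation}
Indeed, on the indicated sets both functions are $\lesssim\kappa\big(1+\log^+(\ell(Q)/\operatorname{dist}(s,\partial P))\big),$ and $\partial P$ is contained in $2n$ coordinate hyperplanes.

\begin{lemma}\label{test}
For any two cubes $R$ and $I,$
$$
\|T(b_1\one_{R\cap I})\|_{L^2(I)}\lesssim\frac M{\delta_2}\,|I|^{1/2},\qquad
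\|T^t(b_2\one_{R\cap I})\|_{L^2(I)}\lesssim\frac M{\delta_1}\,|I|^{1/2}.
$$
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first estimate. Let $Q$ be a cube, $s_Q$ its center, and $Q^*=2\sqrt n\,Q.$ On $Q$ we have, up to a constant,
$$
Tb_1(s)=T(b_1\one_Q)(s)+T(b_1\one_{Q^*\setminus Q})(s)+\int_{\rn\setminus Q^*}\big(K(s,t)-K(s_Q,t)\big)b_1(t)\,dt.
$$
The integral is $\lesssim\kappa,$ and the middle term is covered by~\eqref{off}. Hence $T(b_1\one_Q)=c_Q+r_Q$ on $Q,$ where $c_Q$ is a constant and $\av{|r_Q|^2}Q^{1/2}\lesssim M.$

Choose a cube $R'\subset Q$ with $|\int_{R'}b_2|\ge\delta_2|Q|.$ Using~\eqref{off} again, we get
$$
|c_Q|\,\delta_2|Q|\le|(T(b_1\one_{R'}),b_2\one_{R'})|+\int_{R'}|T(b_1\one_{Q\setminus R'})|+\int_{R'}|r_Q|\lesssim M|Q|.
$$
Thus
\begin{equation}\label{cube}
\|T(b_1\one_Q)\|_{L^2(Q)}\lesssim\frac M{\delta_2}\,|Q|^{1/2}\quad\text{for every cube }Q.
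\end{equation}
Now let $P=R\cap I,$ and let $Q$ be the smaller of the cubes $R$ and $I.$ Then
$$
\one_IT(b_1\one_P)=\one_PT(b_1\one_Q)-\one_PT(b_1\one_{Q\setminus P})+\one_{I\setminus P}T(b_1\one_P).
$$
We apply~\eqref{cube} to the first term and~\eqref{off} to the other two.
\end{proof}

The next lemma is the decomposition of Auscher and Yang~\cite{ay}. We include a proof, since we need to know the constant and to preserve antisymmetry. The logarithmic estimate in it goes back to Figiel~\cite{figiel}.

\begin{lemma}\label{dec}
We can write $T=T_0+S,$ where $\|T_0\|\lesssim\kappa$ and $S$ is perfect with respect to the dyadic cubes. If $T$ is antisymmetric, then so is $S.$
\end{lemma}

\begin{proof}
Let $\mathcal D_k$ be the set of dyadic cubes of side $2^{-k},$ let $E_k$ be the corresponding averaging operator, and put $D_k=E_{k+1}-E_k$ and $D_If=\one_ID_kf$ for $I\in\mathcal D_k.$ Define
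\begin{multline*}
(T_0f,g)=\sum_{k\in\mathbb Z}\ \sum_{\substack{I,J\in\mathcal D_k\\I\ne J}}\Big((TD_Jf,D_Ig)+(\av fJ-\av fI)(T\one_J,D_Ig)\\
+(\av gJ-\av gI)(TD_If,\one_J)\Big).
\end{multline*}
Let $J=I+2^{-k}j$ with $j\in\mathbb Z^n\setminus\{0\}.$ Suppose that $v,w$ are bounded by $1,$ that one is supported in $I$ and the other in $J,$ and that at least one has mean zero. The kernel estimates give $|(Tv,w)|\lesssim\kappa|j|^{-n-\beta}|I|.$ Since $|I|\,\|D_If\|_\infty^2\lesssim\|D_If\|_2^2,$ it follows that
$$
|(T_0f,g)|\lesssim\kappa\sum_{j\ne0}|j|^{-n-\beta}\big(\|f\|_2\|g\|_2+N_j(f)\|g\|_2+\|f\|_2N_j(g)\big),
$$
where
$$
N_j(f)^2=\sum_k\|E_kf(\cdot+2^{-k}j)-E_kf\|_2^2.
$$
Now $E_kf=\sum_{i\ge1}D_{k-i}f,$ and $D_{k-i}f$ is constant on the dyadic cubes of side $2^{i-1-k}.$ Hence
$$
\|D_{k-i}f(\cdot+2^{-k}j)-D_{k-i}f\|_2^2\lesssim\min\{1,2^{-i}|j|\}\,\|D_{k-i}f\|_2^2.
$$
By Minkowski's inequality, $N_j(f)\lesssim\log(2+|j|)\|f\|_2.$ Thus $\|T_0\|\lesssim\kappa.$

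Telescoping $(TE_kf,E_kg),$ we find that $S=T-T_0$ is given by
\begin{multline*}
(Sf,g)=\lim_{N\to\infty}\sum_{|k|\le N}\sum_{I\in\mathcal D_k}\Big((TD_If,D_Ig)+\av fI\sum_{J\in\mathcal D_k}(T\one_J,D_Ig)\\
+\av gI\sum_{J\in\mathcal D_k}(TD_If,\one_J)\Big).
\end{multline*}
Suppose that $f$ is supported in a dyadic cube $Q$ and has mean zero, and that $g$ vanishes on $Q.$ If $I\subset Q,$ then $D_Ig=0$ and $\av gI=0.$ For every other $I,$ $D_If=0$ and $\av fI=0.$ So $(Sf,g)=0,$ and the same holds with the roles of $f$ and $g$ exchanged. The statement about antisymmetry can be read from the formula.
\end{proof}

\begin{proof}[Proof of the upper estimates in Theorems~\ref{t1} and~\ref{t2}]
The hypotheses are invariant under translations and dilations. It therefore suffices to estimate $\one_XT\one_X$ for $X=[0,1)^n.$ The dyadic subcubes of $X$ form a $2^{-n}$-tree, and the operator $\one_XS\one_X$ from Lemma~\ref{dec} is perfect on it.

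For a dyadic cube $Q\subset X,$ choose cubes $R_i\subset Q$ with $|\int_{R_i}b_i|\ge\delta_i|Q|,$ and put
$$
b^i_Q=\frac{|Q|}{\int_{R_i}b_i}\;b_i\one_{R_i}.
$$
Condition~(i) of Theorem~\ref{tt} holds with $A_i=1/\delta_i.$ By Lemmas~\ref{test} and~\ref{dec}, condition~(ii) holds with $H=CM/(\delta_1\delta_2).$ Condition~(iii) holds as well, since for distinct children $J,J'$ of a cube
$$
|(S\one_J,\one_{J'})|\le\int_J\int_{J'}\frac{\kappa\,ds\,dt}{|s-t|^n}+\|T_0\|\,|J|\lesssim\kappa|J|.
$$
Theorem~\ref{tt} gives $\|T\|\lesssim(\delta_1\delta_2)^{-1/2}H\lesssim(\delta_1\delta_2)^{-3/2}M.$

If $T$ is antisymmetric and $b_1=b_2=b,$ then $M=\kappa+2\|Tb\|_\BMO,$ and the second part of Theorem~\ref{tt} gives $\|T\|\lesssim\delta^{-5/2}M.$
\end{proof}

\section{Optimizers}
\label{opt}

We construct the examples on the torus $\mathbb T^m=(\mathbb R/\mathbb Z)^m$ and then transfer them to $\rn.$ In this section $E_k$ is the conditional expectation with respect to the first $k$ coordinates $\theta_1,\dots,\theta_k,$ and $E=E_0.$ For functions $x,y$ on $\mathbb T^m$ we write $x_k=E_kx$ and $y_k=E_ky.$ We also put $r_k=\sqrt2\sin2\pi\theta_k,$ so that $Er_k=0$ and $Er_k^2=1.$

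\begin{lemma}\label{trans}
For $1\le k\le m,$ let $g_k,h_k$ be smooth functions of $\theta_1,\dots,\theta_k$ that are bounded by $1$ together with their first derivatives in $\theta_k.$ Put
$$
S_kf=g_kE_{k-1}f+E_{k-1}(h_kf),\qquad S=\sum_{k=1}^mS_k.
$$
Let $x,y$ be smooth functions on $\mathbb T^m$ with $|x|,|y|\le1,$ $\operatorname{Re}x\ge\delta_1,$ and $\operatorname{Re}y\ge\delta_2.$ Assume one of the following\textup:
\begin{enumerate}
\item[(a)] $Sx=S^ty=0,$ and for all $k$ we have $|y_k-y_{k-1}|\le\delta_2$ and $\big|y_k\sum_{j\le k}S_jx\big|\le2;$
\item[(b)] $h_k=-g_k$ for all $k,$ $x=y,$ and $Sx$ differs from a constant by at most $1.$
\end{enumerate}
Then there are a Calder\'on--Zygmund operator $T$ on $\rn$ and $\delta_i$-accretive functions $b_i$ such that
$$
M(T;b_1,b_2)\lesssim1,\qquad\|T\|\ge\tfrac12\|S1\|_{L^2(\mathbb T^m)}.
$$
If $x=y,$ then $b_1=b_2.$ In case {\rm(b)}, $T$ is antisymmetric.
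\end{lemma}

\begin{proof}
Let $N$ be a large integer. Below, $o(1)$ refers to $N\to\infty$ with the data of the lemma fixed, and it is uniform in all points and cubes. For $f\in C(\mathbb T^m)$ put
$$
f^\sharp(t)=f(Nt_1,N^2t_1,\dots,N^mt_1),\qquad t\in\rn.
$$
Let $\psi(t)=\prod_i(1-|t_i|)_+,$ and let $P_k$ be convolution with $N^{kn}\psi(N^kt).$ We claim that
\begin{gather}
P_kf^\sharp=(E_{k-1}f)^\sharp+o(1),\label{p1}\\
\av{f^\sharp}Q=o(1)\quad\text{if $E_kf=0$ and $\ell(Q)\ge N^{-k}$}.\label{p2}
\end{gather}
By uniform approximation it is enough to consider $f=e^{2\pi i\nu\cdot\theta}$ with $\nu\in\mathbb Z^m\setminus\{0\}.$ Let $\nu_j$ be the last non-zero coordinate of $\nu.$ Then $f^\sharp=e^{2\pi i\omega t_1}$ with $\omega=N^j(\nu_j+o(1)).$ The operator $P_k$ multiplies $f^\sharp$ by $(\sin\pi\lambda/\pi\lambda)^2,$ where $\lambda=\omega N^{-k}.$ This factor tends to $1$ if $j<k$ and to $0$ if $j\ge k,$ which proves~\eqref{p1}. In~\eqref{p2} we have $j>k,$ so the average is $O(1/N).$

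Define
$$
T_kf=g_k^\sharp P_kf+P_k(h_k^\sharp f),\qquad T=\sum_{k=1}^mT_k,\qquad b_1=x^\sharp,\qquad b_2=y^\sharp.
$$
For large $N,$ the gradients of $g_k^\sharp$ and $h_k^\sharp$ are at most $2N^k.$ Thus the kernel of $T_k$ vanishes when $|s-t|_\infty>N^{-k},$ is $\lesssim N^{kn},$ and has Lipschitz constant $\lesssim N^{k(n+1)}.$ Summing geometric series, we get $\kappa(T)\lesssim1,$ even with $\beta=1.$

By~\eqref{p1}, $T_kf^\sharp=(S_kf)^\sharp+o(1),$ and likewise for the transposes. Hence $\|Tb_1\|_\BMO+\|T^tb_2\|_\BMO\lesssim1.$ The function $T1$ depends only on $t_1$ and has period $1.$ Testing $T$ on the indicators of large cubes and using~\eqref{p2} with $k=0,$ we obtain
$$
\|T\|^2\ge\int_{[0,1]^n}|T1|^2=\|S1\|_2^2+o(1).
$$
In case (b) the kernel of $T$ is antisymmetric and $W=0,$ so the proof is complete.

It remains to estimate $W$ in case (a). Take a cube $Q$ of side $\ell,$ and let $k$ be the number of $j\in\{1,\dots,m\}$ with $N^j\ell<1.$ For $j\le k$ we have $|(T_j(b_1\one_Q),b_2\one_Q)|\lesssim(N^j\ell)^n|Q|.$ For $j>k,$ the bounded functions $T_j(b_1\one_Q)$ and $T_jb_1$ agree on $Q$ outside a set of measure $\lesssim(N^j\ell)^{-1}|Q|.$ Therefore
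$$
\frac{(T(b_1\one_Q),b_2\one_Q)}{|Q|}=\Big\langle b_2\sum_{j>k}T_jb_1\Big\rangle_Q+O(1),
$$
where $O(1)$ is bounded in terms of $n$ alone. Since $Tb_1=o(1),$ we are done if $k=0$ or $k=m.$

Let $0<k<m,$ so that $N^{-k-1}\le\ell<N^{-k},$ and fix $t_0\in Q.$ The function $\sum_{j\le k}T_jb_1$ has Lipschitz constant $\lesssim N^k,$ so its oscillation on $Q$ is $O(1).$ With $Y=\sum_{j\le k}S_jx,$ we get
$$
\Big\langle b_2\sum_{j>k}T_jb_1\Big\rangle_Q=-Y^\sharp(t_0)\av{b_2}Q+O(1).
$$
By~\eqref{p2}, $\av{b_2}Q=\av{y_{k+1}^\sharp}Q+o(1).$ The oscillation of $y_{k-1}^\sharp$ on $Q$ is $o(1).$ Since consecutive $y_j$ differ by at most $\delta_2\le|y_k|,$
$$
|\av{b_2}Q|\le|y_k^\sharp(t_0)|+3\delta_2+o(1)\le5|y_k^\sharp(t_0)|.
$$
As $|y_kY|\le2,$ it follows that $W\lesssim1.$
\end{proof}

In the two proofs below, $O_\delta(\cdot)$ may depend on the accretivity constants, but not on $\ve,$ $k,$ or $m.$

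\begin{proof}[Proof of the lower estimate in Theorem~\ref{t1}]
Assume first that $\delta_1,\delta_2\le1/2.$ We will choose a small $\ve$ and then a large $m.$ Put $\lambda_k=\min\{1,\ve k,\ve(m-k)\},$ and call the index $k$ {\it active} if $\lambda_k=1.$ Let
$$
a_i(u)=\frac{\delta_i^{3/2}}{\delta_i^2+u^2},\qquad\chi(u,v)=(1-4u^2)(1-4v^2).
$$
We define real martingales $u_k,v_k$ with $u_0=v_0=0.$ They do not move when $k$ is not active, and for active $k$
\begin{align*}
u_k&=u_{k-1}+\ve\,\chi(u_{k-1},v_{k-1})\,a_2(v_{k-1})\,r_k,\\
v_k&=v_{k-1}+\ve\,\chi(u_{k-1},v_{k-1})\,a_1(u_{k-1})\,r_k.
\end{align*}
For small $\ve$ the point $(u_k,v_k)$ stays in the square $(-1/2,1/2)^2.$ Let
$$
x=\delta_1+iu_m,\qquad y=\delta_2+iv_m.
$$
Then $|x|,|y|\le1,$ $x_k=\delta_1+iu_k,$ and $y_k=\delta_2+iv_k.$ If $\delta_1=\delta_2,$ then $x=y.$

Put $\gamma_0=0$ and, for $1\le k\le m,$
$$
\rho_k=\frac{x_k-x_{k-1}}{x_{k-1}},\qquad\sigma_k=\frac{y_k-y_{k-1}}{y_{k-1}},\qquad
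\gamma_k=-\frac{\lambda_k}{\overline{x_{k-1}\,y_{k-1}}}.
$$
Note that $\gamma_m=0.$ We take
$$
g_k=\gamma_{k-1}-\gamma_k-\gamma_k\rho_k+\gamma_kE_{k-1}(\rho_k\sigma_k),\qquad h_k=-\gamma_k\sigma_k.
$$
These functions and their derivatives in $\theta_k$ are $O_\delta(\ve).$ Since $E_{k-1}\rho_k=E_{k-1}\sigma_k=0,$ we have
$$
E_{k-1}(\sigma_kx)=x_{k-1}E_{k-1}(\rho_k\sigma_k),\qquad E_{k-1}(\rho_ky)=y_{k-1}E_{k-1}(\rho_k\sigma_k).
$$
It follows that
$$
S_kx=\gamma_{k-1}x_{k-1}-\gamma_kx_k,\qquad S_k^ty=\gamma_{k-1}y_{k-1}-\gamma_ky_k.
$$
Hence $Sx=S^ty=0$ and $|y_k\sum_{j\le k}S_jx|=|\gamma_kx_ky_k|\le1+O_\delta(\ve).$ Thus case (a) of Lemma~\ref{trans} applies when $\ve$ is small.

To estimate $S1,$ observe that $a_1(u_k)a_2(v_k)=(\delta_1\delta_2)^{3/2}|x_ky_k|^{-2}.$ Therefore
\begin{equation}\label{S1}
E(S1)=\sum_kE(\gamma_k\rho_k\sigma_k)=(\delta_1\delta_2)^{-3/2}\sum_{k\text{ active}}E\big(\ve^2\chi^2a_1^2a_2^2\big),
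\end{equation}
where $\chi,a_1,a_2$ are evaluated at step $k-1.$ Let $\Phi_i$ be the even function with $\Phi_i(0)=0$ and $\Phi_i''=a_i^2.$ For $u\ge1/4,$
$$
\Phi_i'(u)=\int_0^{u/\delta_i}\frac{dt}{(1+t^2)^2}\ge\frac15,
$$
so $\Phi_i(1/2)\ge1/20.$ On the square, $a_1$ and $a_2$ are bounded below by a positive number that depends only on $\delta_1,\delta_2.$ Taylor's formula therefore gives, for active $k,$
$$
E_{k-1}\big(\Phi_1(u_k)+\Phi_2(v_k)\big)-\Phi_1(u_{k-1})-\Phi_2(v_{k-1})=(1+O_\delta(\ve))\,\ve^2\chi^2a_1^2a_2^2.
$$
We now fix $\ve$ so small that all of the above holds and the factor $1+O_\delta(\ve)$ lies between $1/2$ and $2.$ Then~\eqref{S1} yields
$$
E(S1)\ge\tfrac12(\delta_1\delta_2)^{-3/2}E\big(\Phi_1(u_m)+\Phi_2(v_m)\big).
$$
If the active steps are continued indefinitely, we get a bounded martingale. It converges almost surely, and $\sum\chi^2<\infty$ along it, so its limit lies on the boundary of the square. There $\Phi_1+\Phi_2\ge1/20.$ Hence $\|S1\|_2\ge E(S1)\gtrsim(\delta_1\delta_2)^{-3/2}$ for large $m,$ and Lemma~\ref{trans} provides the required example.

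If $\delta_1\le1/2<\delta_2,$ we take $y=1$ and $u_k=u_{k-1}+\ve(1-4u_{k-1}^2)r_k$ for active $k,$ keeping all the other definitions. Lemma~\ref{trans} applies as before. Now $S1=-\sum_k\gamma_k\rho_k$ is a sum of orthogonal terms, and
$$
\|S1\|_2^2=\delta_1^{-3}\sum_kE\big(\Phi_1''(u_{k-1})(u_k-u_{k-1})^2\big)\gtrsim\delta_1^{-3}E\Phi_1(u_m)\gtrsim\delta_1^{-3}
$$
for small $\ve$ and large $m.$ The case $\delta_2\le1/2<\delta_1$ follows by transposition. If both constants exceed $1/2,$ we take the identity operator and $b_1=b_2=1.$
\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem~\ref{t2}]
For $\delta>1/20$ a Riesz transform and $b=1$ will do, so let $\delta\le1/20.$ Take a large $m$ and put
$$
\ve=m^{-1/2},\qquad\varphi_k=\ve(r_1+\dots+r_k),\qquad x=\delta+\tfrac i2\sin\varphi_m.
$$
Let $\varrho_j=E\cos(j\ve r_1)$ for $j=1,2.$ Then $\varrho_1^m\to e^{-1/2}$ and $\varrho_2^m\to e^{-2}$ as $m\to\infty.$ We have $x_k=F_k(\varphi_k)$ and $E_k|x|^2=G_k(\varphi_k),$ where
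$$
F_k(\varphi)=\delta+\tfrac i2\varrho_1^{m-k}\sin\varphi,\qquad G_k(\varphi)=\delta^2+\tfrac18\big(1-\varrho_2^{m-k}\cos2\varphi\big).
$$
Define
$$
Z_k=\frac{E_k|x|^2}{x_k},\qquad g_k=-h_k=\frac{Z_k-E_{k-1}Z_k}{x_{k-1}}.
$$
The first two derivatives of $G_k/F_k$ are $O_\delta(1).$ Hence $g_k$ and its derivative in $\theta_k$ are $O_\delta(\ve),$ and
\begin{equation}\label{gk}
g_k=\frac{\ve r_k}{x_{k-1}}\,\Big(\frac{G_k}{F_k}\Big)'(\varphi_{k-1})+O_\delta(\ve^2).
\end{equation}
Since $Z_kx_k$ is a martingale, $E_{k-1}(g_kx)=Z_{k-1}-E_{k-1}Z_k.$ Therefore $S_kx=Z_k-Z_{k-1}$ and
$$
Sx=Z_m-Z_0=\overline x-Z_0.
$$
As $Z_0$ is a constant, case (b) of Lemma~\ref{trans} applies for large $m.$

It remains to estimate $S1=\sum_kg_k,$ which is a sum of orthogonal terms. Let $m$ be large, $k\le m/2,$ and $|\varphi|\le\delta.$ Then
$$
\delta\le|F_k|\le2\delta,\qquad|F_k'|\ge\tfrac15,\qquad G_k\ge\tfrac1{16},\qquad|G_k'|\le\tfrac\delta2,
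$$
so that
$$
\Big|\Big(\frac{G_k}{F_k}\Big)'(\varphi)\Big|\ge\frac1{320\,\delta^2}-\frac12\ge\frac1{640\,\delta^2}.
$$
By~\eqref{gk}, $E_{k-1}|g_k|^2\gtrsim\ve^2\delta^{-6}$ on the set where $|\varphi_{k-1}|\le\delta,$ provided that $m$ is large. For $m/4+1\le k\le m/2,$ the variance of $\varphi_{k-1}$ lies between $1/4$ and $1/2.$ By the central limit theorem, this set then has measure $\gtrsim\delta$ once $m$ is large. Consequently,
$$
\|S1\|_2^2=\sum_kE|g_k|^2\gtrsim m\,\ve^2\,\delta^{-6}\,\delta=\delta^{-5}.
$$
Lemma~\ref{trans} gives an antisymmetric $T$ and a $\delta$-accretive $b$ with $\kappa(T)+\|Tb\|_\BMO\lesssim1$ and $\|T\|\gtrsim\delta^{-5/2}.$
\end{proof}

\begin{remark}
The square roots in Theorem~\ref{tt} are optimal as well, already for dyadic trees: a smaller power would, by the argument of Section~\ref{cz}, contradict the lower estimates just proved. Our results give the order of the constants in~\eqref{tb} and~\eqref{tba} for Lebesgue measure. We do not know whether the same exponents hold for the non-doubling measures of~\cite{ntv}.
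\end{remark}

\end{document}
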